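# Trapping and escape of weakly kicked particles in a double-barrier structure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pal and Santhanam found numerically that weak periodic kicks make a particle between two sharp barriers chaotic, and that its escape leads to energy saturation and momentum filtering. We prove when these effects occur and show that they fail on half of the parameter plane. The deciding quantity is $\kappa=\cos\phi\,\sin(\pi R)/\pi R$, where $R$ is the width of the well in wavelengths and $\phi$ is the phase of the kicking field. For $\kappa>0$, the fraction of particles that keep their initial speed forever tends to zero with the kick strength. For $\kappa<0$, its lower limit is at least an explicit positive constant, equal to $3\ln2-\pi^2/8=0.8457\ldots$ for a symmetric well. We also show that the well empties for all weak kicks if and only if the kicking potential is concave throughout the well.

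## I. INTRODUCTION

The kicked rotor is the reference model for the gradual onset of Hamiltonian chaos [1]. When its kicks are weak, the invariant curves given by the Kolmogorov-Arnold-Moser (KAM) theorem keep every momentum close to its initial value. Sharp walls remove the smoothness that this theorem needs, and a kicked particle in a square well can diffuse even under weak kicks [2,3].

Pal and Santhanam [4] opened the well by giving it two finite barriers. They distinguished special wall positions, at which the motion is KAM-like, from generic ones, at which they expected an abrupt onset of chaos. In simulations at $R=1/2$, $\phi=0$, they observed a non-equilibrium steady state, saturation of the energy and filtering of the momenta. Later simulations of a periodic version showed subdiffusion [5]. These studies leave open which geometries release their particles, and how many.

The closest analytical work is that of Sankaranarayanan, Lakshminarayan and Sheorey [3] on the infinite well with $\phi=0$. They noted that it is hyperbolic for $R<1/2$. By a heuristic averaging near integer $R$, they also predicted that the sign of $\sin\pi R$ separates unstable orbits from island chains. The idea of a sign criterion is therefore theirs.

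More is known for the piecewise linear sawtooth map. It is ergodic in its hyperbolic range [6], and its periodic orbits can be computed from their itineraries [7]. In its elliptic range it has many islands [8], and Lowenstein and Vivaldi [9] proved that their area stays positive as the rotation number approaches $1/4$. Sawtooth approximations have also been used for piecewise smooth Fermi-Ulam models and outer billiards [10].

In this paper we prove a sign criterion for the nonlinear model of Ref. [4], for every width and phase with $\kappa\neq0$. We bound the trapped population explicitly and find the exact condition for complete escape. Section II defines the model, Sec. III classifies its dynamics, and Sec. IV treats escape, saturation and filtering. The longer proofs are in the appendices. All results are classical.

## II. THE KICKED PARTICLE BETWEEN TWO BARRIERS

In the scaled units of Ref. [4],

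$$H=\frac{p^2}{2}+V_{sq}(x)+\epsilon\cos x\sum_n\delta(t-n).\tag{1}$$

The well is $W=(x_-,x_+)$, with $x_\pm=\phi\pm\pi R$, and its width is $L=2\pi R$. The potential $V_{sq}$ equals $V_0$ on the two adjacent intervals of width $b$ and vanishes elsewhere. A particle meeting a wall is reflected if $|p|\le p_c=\sqrt{2V_0}$. Otherwise it leaves the well and climbs onto the barrier. We call it *emitted* once it passes the outer edge of a barrier.

Let $(x_n,p_n)$ be the state just before kick $n$. The initial state is drawn from a probability measure $\nu$ on $\Omega=W\times(-p_c,p_c)$. We assume only that $\nu$ has a density. In every limit $\epsilon\to0$, the quantities $R,\phi,V_0,b$ and $\nu$ are fixed.

## III. CLASSICAL DYNAMICS

### A. Unfolded map

Put $y=x-x_-$ and unfold the reflections. Until the particle leaves the well, its motion is described by

$$F:\qquad p'=p+\epsilon f(y),\qquad y'=y+p'.\tag{2}$$

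Here $f$ is odd and $2L$-periodic, with $f(y)=\sin(x_-+y)$ for $0<y<L$. Unfolding does not change $|p|$. The walls are the points of $L\mathbb Z$. Between consecutive walls $f$ has the form $\sin(y+\text{const})$.

The slope $f'$ extends continuously across the walls, and its mean is

$$\kappa=\frac{\sin x_+-\sin x_-}{L}=\frac{\cos\phi\,\sin\pi R}{\pi R}.\tag{3}$$

The force itself jumps by $J_0=2\sin x_-$ at $y=0$ and by $J_1=-2\sin x_+$ at $y=L$. For $\kappa\ne0$,

$$J_0=-\kappa L(1+\rho),\qquad J_1=-\kappa L(1-\rho),\qquad \rho=-\tan\phi\,\cot\pi R.\tag{4}$$

Thus $\rho$ measures the asymmetry between the walls.

### B. Phase space at weak kicks

We call a particle *frozen* if it never leaves the well and

$$\big||p_n|-|p_0|\big|\le\epsilon^{1/4}\quad\text{for all }n\ge0.$$

Let $\Phi(\epsilon)$ be the $\nu$-measure of the frozen particles. Any exponent strictly between $0$ and $1/2$ would serve equally well. We write $(v)_+=\max(v,0)$.

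**Theorem 1.**

(a) *If $\kappa>0$, then $\Phi(\epsilon)\to0$. More precisely, there is a discrete set $\Sigma$ of resonant momenta, depending only on $R$ and $\phi$, with the following property. For each $\delta>0$ and all sufficiently small $\epsilon$, almost every particle either leaves the well or reaches a momentum within $\delta$ of $\Sigma$.*

(b) *If $\kappa<0$, then $\liminf_{\epsilon\to0}\Phi(\epsilon)\ge c(\rho)>0$, where*

$$c(\rho)=\frac1\pi\int_0^{\pi/2}v^2\Big[2\big(\cot v-|\rho|\tan v\big)_+^2+\big(1-|\rho|\big)_+^2\cot^2v\Big]dv.\tag{5}$$

(c) *If $\sin x_-=\sin x_+=0$, then $\Phi(\epsilon)\to1$.*

Part (b) is proved in Appendix B by constructing island chains whose periods are of order $\epsilon^{-1/2}$. Each chain has area of order $\epsilon$, and the number of chains is of order $1/\epsilon$. Part (a) is proved in Appendix C by modifying $F$ near $\Sigma$ so that it becomes ergodic.

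Part (c) is the KAM-like case of Ref. [4], included for comparison. In that case $f=\pm\sin y$, so $F$ is the standard map. For small $\epsilon$, every orbit of the standard map obeys

$$|p_n-p_0|\le C_0\sqrt\epsilon\tag{6}$$

with an absolute constant $C_0$ (Appendix A). This gives (c).

### C. Symmetric wells

For $\phi=0$ or $\pi$ we have $\rho=0$. Integration by parts gives

$$\int_0^{\pi/2}v^2\cot^2v\,dv=2\int_0^{\pi/2}v\cot v\,dv-\frac{\pi^3}{24}=\pi\ln2-\frac{\pi^3}{24},$$

and hence

$$c(0)=3\ln2-\frac{\pi^2}{8}=0.8457\ldots\tag{7}$$

This bound is independent of the width of the well, the barriers and the initial distribution.

Consider the geometries $R=0.95$, $1$ and $1.05$ with $\phi=0$, shown in Fig. 4 of Ref. [4]. Their frozen fractions at weak kicks are asymptotically $0$, $1$ and at least $0.8457$. The first and the third both violate the KAM hypotheses, yet their transport properties are nearly opposite.

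## IV. DYNAMICAL FEATURES

### A. Emptying of the well

**Theorem 2.** *If $\cos x\ge0$ throughout $W$, then almost every particle leaves the well, for every $V_0$ and every $\epsilon>0$ that is not an integer multiple of $L$. If $\cos x<0$ somewhere in $W$, then for all sufficiently small $\epsilon$ a nonempty open set of particles in $\Omega$ never leaves.*

The first statement is proved in Appendix C and the second in Appendix B. For $\phi=0$, complete escape at all weak kicks therefore holds exactly when $R\le1/2$. The first statement needs no smallness assumption, so it covers the simulations of Ref. [4] at $R=1/2$.

Theorem 1(b) also restricts the steady state. Let $\kappa<0$ and $\rho=0$, and take two ensembles whose initial speeds lie in disjoint closed intervals. For small $\epsilon$, more than $84\%$ of each ensemble stays within $\epsilon^{1/4}$ of its own interval forever. Their surviving particles cannot approach a common distribution.

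### B. Energy saturation

Let $\langle E\rangle_n$ be the mean of $p_n^2/2$ over all particles.

**Theorem 3.** *There is a constant $C$ such that the following hold for all sufficiently small $\epsilon$.*

(a) *Every particle starting in $\Omega$ has $|p|\le p_c+C\sqrt\epsilon$ at all times. An emitted particle never returns, and its speed stays within $C\sqrt\epsilon$ of $p_c$.*

(b) *If $\cos x\ge0$ on $W$ and $b\le\pi/2$, then almost every particle is emitted, and*
$$\limsup_{n\to\infty}|\langle E\rangle_n-V_0|\le C\sqrt\epsilon.$$
*If also $\sin x\ge0$ on $W$, all emission is to the right.*

(c) *If $\kappa<0$, then as $\epsilon\to0$ the emitted fraction is at most $1-c(\rho)+o(1)$, and*
$$\sup_n\langle E\rangle_n\le c(\rho)\langle E\rangle_0+\big(1-c(\rho)\big)V_0+o(1).$$

*Proof.* (a) A particle in the well whose speed stays above $p_c$ leaves within a time $L/p_c$. On its first exit its speed is therefore $p_c+O(\epsilon)$, and it starts across the barrier with speed $O(\sqrt\epsilon)$. On the barrier it follows a piece of a standard map orbit, so Eq. (6) applies.

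If it falls back into the well, its momentum has changed sign. By Eq. (6), its speed on reaching the inner edge is then at most $C_0\sqrt\epsilon$, whatever its history. It re-enters with speed at most $(p_c^2+C_0^2\epsilon)^{1/2}$, so the errors do not accumulate over repeated attempts.

If it passes the outer edge, it does so with speed $p_c+O(\epsilon)$. Equation (6) then controls its momentum forever and prevents a reversal.

(b) After a translation by a multiple of $2\pi$, we have $W\subset[-\pi/2,\pi/2]$. If $x_+\ge0$, the kicks on the right barrier point outward, so a particle that climbs onto it is emitted. If $x_+\le0$, every kick in the well points left. The physical momentum then never exceeds $p_c$, and the right barrier is never climbed. The mirror statements hold for the left barrier.

Leaving the well thus implies emission, and when $x_-\ge0$ it can happen only on the right. Theorem 2, part (a) and bounded convergence complete the argument.

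(c) Frozen particles are not emitted. By (a), uniformly in $n$,
$$V_0-\langle E\rangle_n\ge\int_{\rm frozen}\Big(V_0-\frac{p_0^2}{2}\Big)d\nu-o(1).$$
Apply Theorem 1(b) to $\nu$, and to the normalized measure proportional to $(V_0-p_0^2/2)\,\nu$. ∎

### C. Momentum filtering

By Theorem 3(a), the emitted speeds form a line of width $O(\sqrt\epsilon)$ around $p_c$ in every geometry. The geometry decides how much of the ensemble enters that line.

For example, take $R=1/2$ and $b\le\pi/2$. At $\phi=0$ the yield is $100\%$. At $\phi=\pi$ it is below $15.5\%$ for all sufficiently weak kicks, however long one waits. A well contained in $(0,\pi/2)$ sends almost every particle to the right, and so acts as both a filter and a rectifier.

## V. DISCUSSIONS AND SUMMARY

Violating the KAM hypotheses is not enough to produce transport. When the kicking potential is convex on average over the well ($\kappa<0$), a fixed fraction of the particles stays frozen. When it is concave on average ($\kappa>0$), the frozen fraction vanishes in the limit. When it is concave at every point, the well empties. For $b\le\pi/2$, the saturation and filtering observed in Ref. [4] then follow.

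Several questions remain open. The constant $c(\rho)$ counts one family of islands and is only a lower bound. The curves $\kappa=0$ are covered only in the KAM-like case. For $\kappa>0$, a vanishing frozen fraction does not by itself imply a vanishing trapped fraction. We give no numerical thresholds for the statements that require small $\epsilon$. The existence of the transient steady state for $R\le1/2$ and the quantum dynamics are not treated here.

## APPENDIX A

This appendix collects the tools for stable motion.

We use Moser's small twist theorem [11]. There are an integer $l$ and a number $\delta_*>0$ with the following property. Consider a map defined on the annulus $\theta\in\mathbb R/2\pi\mathbb Z$, $1\le I\le2$, by

$$\theta'=\theta+\theta_0+\lambda\big(I+e_1(\theta,I)\big),\qquad I'=I+\lambda e_2(\theta,I),\tag{A1}$$

where $\theta_0$ is arbitrary, $0<|\lambda|\le1$ and $\|e_i\|_{C^l}\le\delta_*$. If every closed curve around the annulus meets its image, then one such curve is invariant.

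For the standard map, put $p=p_*+\lambda I$ with $\lambda=C\sqrt\epsilon$. Then $e_2=C^{-2}\sin\theta$ and $e_1=O(\sqrt\epsilon)$. For $C$ large, every momentum band of height $C\sqrt\epsilon$ contains an invariant curve. This gives the well-known bound (6).

Now let $\omega\to0$ along a sequence, and let $N$ be integers with $\omega N\to T\in(0,2\pi)$. Let $A_j,B_j$ be real, uniformly bounded, $N$-periodic sequences, depending on $\omega$, such that

$$\max_{n\le N}\ \omega\Big|\sum_{j=0}^{n-1}(A_j-1)\Big|\to0,\qquad \max_{n\le N}\ \omega\Big|\sum_{j=0}^{n-1}B_j\Big|\to0.\tag{A2}$$

Consider the area-preserving recursion for $z=(\xi,\zeta)$,

$$\zeta_{j+1}=\zeta_j-\omega\big[A_j\sin\xi_j+B_j(\cos\xi_j-1)\big],\qquad \xi_{j+1}=\xi_j+\omega\zeta_{j+1}.\tag{A3}$$

**Lemma 1.** *Uniformly for $j\le N$ and for $z_0$ in a fixed complex neighbourhood of $0$, the point $z_j$ differs by $o(1)$ from the solution of $\dot\xi=\zeta$, $\dot\zeta=-\sin\xi$ at time $\omega j$.*

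*Proof.* Choose the neighbourhood so that the pendulum solutions stay in $|z|<1$ up to time $2\pi$. While $|z_j|\le2$, the increments of $z_j$ are $O(\omega)$. Summation by parts and (A2) give
$$z_n=z_0+\omega\sum_{j<n}(\zeta_j,-\sin\xi_j)+o(1).$$
Gronwall's inequality gives the claimed estimate, which in turn shows that $|z_j|$ never reaches $2$. ∎

By Cauchy's estimates, the derivatives with respect to $z_0$ converge as well. In particular, the transfer matrices of the linearization of (A3) at $0$ differ from rotations by $o(1)$.

**Lemma 2.** *For small $\omega$ and any $N$-periodic $h$, the equation*
$$u_{j+1}-2u_j+u_{j-1}+\omega^2A_ju_j=h_j$$
*has a unique $N$-periodic solution. It has the form*

$$u_j=\frac1\omega\sum_{i=0}^{N-1}\left[\frac{\cos(T/2-\omega|j-i|)}{2\sin(T/2)}+o(1)\right]h_i,\tag{A4}$$

*with errors uniform in $0\le i,j<N$. In particular $\|u\|_\infty\le C\omega^{-2}\|h\|_\infty$, and $\|u\|_\infty\to0$ when $h=\omega^2B$.*

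*Proof.* Use the vector $(u_j,(u_j-u_{j-1})/\omega)$. The homogeneous equation is the linearization of (A3), and the source at step $i$ adds $(h_i/\omega)(\omega,1)$. The monodromy tends to a rotation through the angle $T$, which has no eigenvalue $1$.

Variation of constants therefore gives a unique periodic solution. Its kernel, multiplied by $\omega$, tends to the $T$-periodic Green function of $d^2/dt^2+1$. This is (A4). The last assertion follows from (A2) by summation by parts. ∎

**Lemma 3.** *Suppose $e^{ikT}\neq1$ for $k=1,\dots,4$. Fix $\eta\in(0,1)$, and let $r>0$ tend to $0$ with $\omega$, at any rate. For small $\omega$ there is a topological disc that contains $\{|z|\le(1-\eta)r\}$ and is invariant under $N$ steps of (A3). All its intermediate images lie in $\{|z|<r\}$.*

*Proof.* The $N$-step map fixes $0$. By Lemma 1, it converges on a complex neighbourhood of $0$ to the time-$T$ map of the pendulum. The pendulum frequency at small amplitude $a$ is $1-a^2/16+O(a^4)$, so the limit has a nonzero first Birkhoff coefficient.

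Under the nonresonance assumption, the Birkhoff normal form through third order depends continuously on the Taylor coefficients. There is thus a complex coordinate $w$, with $|w|=(1+o(1))|z|$ on $|z|\le2r$, in which the map is
$$w\mapsto w\,e^{i(\theta_0+\tau|w|^2)}+O(|w|^4).$$
Here $\tau$ has a nonzero limit, and the real-analytic remainder is bounded uniformly in $\omega$.

Put $|w|^2=r^2(1-\eta I/2)$. The map takes the form (A1), with $\lambda=-\tau\eta r^2/2$ and $\|e_i\|_{C^l}=O(r)$. Area preservation gives the intersection property. Hence there is an invariant curve in $(1-\eta)r^2\le|w|^2\le(1-\eta/2)r^2$, and we take the disc that it bounds. The intermediate maps multiply $|z|$ by $1+o(1)$ on this disc, which proves the last assertion. ∎

## APPENDIX B

We prove Theorem 1(b) and the second statement of Theorem 2. As for the sawtooth map [7], we prescribe an itinerary, solve for the orbit, and then check that it follows that itinerary.

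Let $\kappa<0$ and $\omega=\sqrt{\epsilon|\kappa|}$. In Steps 1 to 3 we work along a sequence $\epsilon\to0$. We take coprime integers $m,q$, with $q>0$ and $m$ of fixed parity, such that

$$\omega q\to s\in(0,\pi)\setminus\tfrac{\pi}{12}\mathbb Z,\qquad \operatorname{dist}(lm,q\mathbb Z)\to\infty\quad\text{for each }l\ge1.\tag{B1}$$

**Step 1: the candidate orbit.** Put $y_k^0=(k+\frac12)L/q$ for $k\in\mathbb Z$. Let $f_k$ be the entire function that agrees with $f$ near $y_k^0$. We seek $Y_k=y_k^0+u_k$, with $u_{k+2q}=u_k$, such that

$$Y_{k+m}-2Y_k+Y_{k-m}=\epsilon f_k(Y_k).\tag{B2}$$

Set $A_k=f'(y^0_k)/\kappa$ and $B_k=f(y^0_k)/\kappa$. Then (B2) reads

$$u_{k+m}-2u_k+u_{k-m}+\omega^2A_ku_k=-\omega^2B_k-\omega^2\big[B_k(\cos u_k-1)+A_k(\sin u_k-u_k)\big].\tag{B3}$$

For odd $m$, the shift $k\mapsto k+m$ modulo $2q$ has one cycle, with $N=2q$ and $T=2s$. For even $m$ it has two cycles, each with $N=q$ and $T=s$. In both cases $T$ satisfies the hypothesis of Lemma 3.

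Along a cycle, any partial sum of $\exp(i\pi l y_k^0/L)$ with $l\neq0$ is a geometric sum. Its modulus is at most $q/\operatorname{dist}(lm,q\mathbb Z)=o(q)$. Approximating $f$ and $f'$ from above and below by trigonometric polynomials gives (A2), because their means are $0$ and $\kappa$.

Invert the left side of (B3) by Lemma 2. The first term on the right contributes $o(1)$, and the remaining terms vanish to second order at $u=0$. We obtain a contraction on a fixed small ball in the supremum norm. Its unique fixed point has $\|u\|_\infty=o(1)$.

Since $f$ is odd, $-u_{-1-k}$ is also a solution. Uniqueness gives $Y_{-1-k}=-Y_k$. Together with $Y_{k+2q}=Y_k+2L$, this shows that

$$\tfrac12(Y_{lq-1}+Y_{lq})=lL\quad\text{for every integer }l.\tag{B4}$$

**Step 2: distance from the walls.** Let $d_k=Y_k-Y_{k-1}$, and subtract consecutive instances of (B2). If $q\nmid k$, then $f_k=f_{k-1}$ and the mean value theorem applies. At $k=0$ and $k=q$, the force differences are $J_0+o(1)$ and $J_1+o(1)$. Using Eq. (4) and $d_k=o(1)$, we get, with indices modulo $2q$,

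$$d_{k+m}-2d_k+d_{k-m}+\omega^2\big(A_k+o(1)\big)d_k=\omega^2L\big[(1+\rho+o(1))\delta_{k,0}+(1-\rho+o(1))\delta_{k,q}\big].$$

The perturbed coefficients still satisfy (A2), so Lemma 2 applies.

For odd $m$, the two sources are $q$ steps apart on the same cycle. For $|j|\le q$ and $t=\omega|j|$,

$$\frac{d_{jm}}{\omega L}=\frac{(1+\rho)\cos(s-t)+(1-\rho)\cos t}{2\sin s}+o(1).$$

The main term equals $\frac12[\cot(s/2)\mp\rho\tan(s/2)]$ at $t=0$ and $t=s$. It solves $\ddot d=-d$ on an interval shorter than $\pi$. If both endpoint values are positive, it is therefore positive and concave, and its minimum is at an endpoint.

For even $m$, the integer $q$ is odd and each cycle carries one source. At $j$ steps from that source, $0\le j\le q$, the gap is

$$\omega L\left[(1\pm\rho)\frac{\cos(s/2-\omega j)}{2\sin(s/2)}+o(1)\right].$$

Define

$$\gamma_{\rm odd}(s)=\cot\frac s2-|\rho|\tan\frac s2,\qquad \gamma_{\rm even}(s)=(1-|\rho|)\cot\frac s2,$$

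and let $\gamma$ be the function matching the parity of $m$. Assume from now on that $\gamma(s)>0$. In both cases,
$$\min_k d_k=\tfrac12\omega L\big(\gamma(s)+o(1)\big)>0.$$

Thus $Y_k$ is increasing in $k$. By (B4), it lies between the same walls as $y_k^0$, at a distance from them of at least

$$r=\tfrac12\min_kd_k=\tfrac14\omega L\big(\gamma(s)+o(1)\big).\tag{B5}$$

Consequently $f_k(Y_k)=f(Y_k)$. With $P_k=Y_k-Y_{k-m}$, the map $F$ sends $(Y_k,P_k)$ to $(Y_{k+m},P_{k+m})$. Along a cycle, $P_k$ has mean $Lm/q$ and changes by at most $\epsilon$ per step. Hence $P_k=Lm/q+O(\omega)$.

**Step 3: the islands.** Near $(Y_k,P_k)$, use $\xi=y-Y_k$ and $\zeta=(p-P_k)/\omega$. For $|\xi|<r$, the map $F$ is exactly (A3), with coefficients
$$f'(Y_k)/\kappa=A_k+o(1),\qquad f(Y_k)/\kappa=B_k+o(1).$$
Apply Lemma 3 to each cycle, with $\eta$ arbitrarily small. Each $(Y_k,P_k)$ is then surrounded by an island of diameter $O(\omega)$ and area $(1+o(1))\pi r^2\omega$. The union of these islands is invariant, and $p=Lm/q+O(\omega)$ on it.

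All these islands are disjoint. Indeed, an orbit starting in the island labelled $(m,q,k)$ has
$$\lfloor y_j/L\rfloor=\lfloor(k+jm)/q\rfloor.$$
The growth rate of this sequence determines $m/q$. Its sum over $0\le j<q$ then determines $k$, since that sum increases by one when $k$ does.

Let $X\subset(0,L)$ be an interval. It contains the $y$-projections of $(1+o(1))q|X|/L$ islands of the chain. By (B5), their total area is

$$(1+o(1))\,\frac{\pi}{16}\,|X|\,L\,\omega^2s\,\gamma(s)^2.\tag{B6}$$

**Step 4: summation over the chains.** Fix a closed interval $K\subset(-p_c,p_c)$ and a closed interval $K'$ in its interior. For each parity, fix a finite union $S$ of closed intervals in $(0,\pi)\setminus\frac\pi{12}\mathbb Z$ on which $\gamma>0$.

Given $\eta>0$, there are $M$ and $\epsilon_0$ such that the construction holds, with relative error at most $\eta$ in (B6), whenever
$$\epsilon<\epsilon_0,\qquad s=\omega q\in S,\qquad Lm/q\in K',\qquad \operatorname{dist}(lm,q\mathbb Z)>M\ \ (1\le l\le M).$$
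Otherwise a sequence of counterexamples with $M\to\infty$ would have a subsequence satisfying (B1). For small $\epsilon$, the islands counted in (B6) lie in $X\times K$ and consist of frozen particles.

The last condition excludes $O(M^3)$ values of $m$ for each $q$. Their total contribution to the sum of (B6) is $O(M^3\omega)$, which tends to zero.

Coprime pairs have density $4/\pi^2$ in the plane for odd $m$, and $2/\pi^2$ for even $m$. In the variables $s=\omega q$ and $P=Lm/q$, we have $dq\,dm=s\,ds\,dP/(L\omega^2)$. Sum (B6) and let $\epsilon\to0$. Then let $\eta\to0$, and let $S$ and $K'$ exhaust their ranges. The frozen area in $X\times K$ has lower limit at least

$$\frac{|X||K|}{8\pi}\int_0^\pi s^2\big[2(\gamma_{\rm odd})_+^2+(\gamma_{\rm even})_+^2\big]ds=c(\rho)\,|X||K|.$$

Every probability density on $\Omega$ is an $L^1$ limit of nonnegative combinations of indicators of such rectangles. This proves Theorem 1(b). ∎

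**Second statement of Theorem 2.** Let $x_*$ minimize $\cos x$ on the closed well, so that $\cos x_*<0$. Now put $\omega^2=\epsilon|\cos x_*|$, and take $N$ even with $\omega N\to1$.

Suppose $\sin x_*=0$. Near $y_*=x_*-x_-$ we have $f(y_*+\xi)=-\sin\xi$, even if $y_*$ is a wall. Lemma 3 applies to the fixed point $(y_*,0)$, with $A_j=1$, $B_j=0$ and $r=\epsilon$.

Otherwise $x_*$ is a wall and the force points towards it. By reflection we may assume $x_*=x_-$ and $\sin x_-<0$. The equation $-4h=\epsilon\sin(x_-+h)$ has a solution $h=\frac14\epsilon|\sin x_-|+O(\epsilon^2)$. It gives the bouncing orbit $y_j=(-1)^jh$. Deviations with $|\xi|<h$ obey (A3), with
$$A_j=\frac{\cos(x_-+h)}{\cos x_-},\qquad B_j=(-1)^j\frac{\sin(x_-+h)}{\cos x_-}.$$
These satisfy (A2), so Lemma 3 applies with $r=h$.

In either case an open set of orbits has $|p|=O(\epsilon)<p_c$ forever. ∎

## APPENDIX C

We prove the first statement of Theorem 2 and then Theorem 1(a).

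We use the local ergodic theorem of Liverani and Wojtkowski [12], in the following special case of Theorem 3.1 of Del Magno and Markarian [13]. Let $G$ be an area-preserving map of a two-torus that is a $C^2$ diffeomorphism off finitely many curves, with bounded first and second derivatives. Let $S_n^\pm$ be the singular set of $G^{\pm n}$. Suppose $G$ preserves a continuous cone field $\mathcal C=\{Q\ge0\}$, where $Q$ is an indefinite quadratic form, and put $\mathcal C'=\{Q\le0\}$. Assume the following.

1. Each $S_n^\pm$ is a finite union of compact smooth arcs that meet only at endpoints.
2. The tangents to $S_n^-$ lie in $\mathcal C$, and those to $S_n^+$ lie in $\mathcal C'$.
3. Almost every point of $S_1^-$, with respect to length, has a nonsingular forward orbit on which $Q(DG^nv)\to\infty$ uniformly over unit vectors $v\in\mathcal C$. The same holds backwards on $S_1^+$, with $\mathcal C'$ and $-Q$.
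4. The derivatives $DG^{-n}$ along unstable manifolds and $DG^n$ along stable manifolds are uniformly bounded for $n\ge0$.

Suppose $G^n$ is smooth at $z$ and $\inf_{Q(v)>0}Q(D_zG^nv)/Q(v)>9$. Then $z$ and $G^nz$ each have a neighbourhood contained, up to a null set, in one ergodic component.

**Lemma 4.** *Let $G$ and $\mathcal C$ be as above, without assuming conditions 1 to 4, and let the branches of $G$ extend smoothly to their boundaries. Suppose $S_1^-$ and $S_1^+$ each consist of finitely many disjoint smooth closed curves, tangent to the interiors of $\mathcal C$ and $\mathcal C'$ respectively. If some iterate of $DG$ maps $\mathcal C$ uniformly into its interior, then $G$ is ergodic.*

*Proof.* Uniform strict invariance and area preservation imply uniform exponential growth of $Q$ and of lengths in $\mathcal C$ [12]. The same holds backwards in $\mathcal C'$. This gives condition 4.

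Invariance keeps the tangents to $S_n^-$ and $S_n^+$ in the interiors of their cones. This gives condition 2 and shows that the two families are transverse.

Condition 1 follows by induction from $S_{n+1}^+=S_1^+\cup G^{-1}S_n^+$. By transversality, $S_1^-$ cuts $S_n^+$ into finitely many arcs, and their preimages meet $S_1^+$ only at endpoints. The argument for $S_n^-$ is the same.

Transversality also shows that only countably many points are singular in both time directions. This gives condition 3, and the local ergodic theorem applies at every other point. The complement of a countable set in the torus is connected, so there is a single ergodic component. ∎

A particle that stays in the well has $|p_n|\le\max(p_c,L)$ for all $n$, because a flight longer than $L$ must meet a wall. We take $y$ modulo $2L$, and $p$ modulo a multiple of $2L$ larger than $2\max(p_c,L)$. On this torus, all orbits that stay in the well avoid a fixed open strip. For an ergodic map, the orbits avoiding that strip form a null set.

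**First statement of Theorem 2.** Here $f'\ge0$. The slope $\sigma=dp/dy$ transforms under $F$ as
$$\sigma'=\frac{\sigma+\epsilon f'}{1+\sigma+\epsilon f'},$$
so the cone $0\le\sigma\le2$ is invariant. The set $S_1^+$ is vertical, and $S_1^-$ has slope $1$.

The function $f'$ can vanish only at a wall, where $|f|=1$. If three consecutive positions were near such zeros, then $y_{n+1}-2y_n+y_{n-1}=\epsilon f(y_n)$ would be near both $L\mathbb Z$ and $\pm\epsilon$. Since $\epsilon\notin L\mathbb Z$, one of any three consecutive values of $f'$ exceeds a fixed positive number.

Hence $DF^3$ maps the cone into $\sigma_0\le\sigma\le1$ for some $\sigma_0>0$. By Lemma 4, $F$ is ergodic, and almost every particle leaves. ∎

**Theorem 1(a).** Let $\kappa>0$. Define $\Sigma$ as the set of $p$ for which
$$\lim_{N\to\infty}\frac1N\sum_{j=0}^{N-1}f'(y+jp)\le0\quad\text{for some }y.$$
For each $p$ the convergence is uniform in $y$. The limit is $\kappa$ if $p/2L$ is irrational. Otherwise it is a Riemann sum for $\kappa$, which is positive once the denominator is large. So $\Sigma$ is finite modulo $2L$, and $\Sigma=-\Sigma$.

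Let $U$ be an even $2L$-periodic function with $U''=f'-\kappa$. Let $\chi(p)$ be smooth and $2L$-periodic, with values in $[0,1]$. Choose it equal to $1$ on $\Sigma$ and to $0$ where $\operatorname{dist}(p,\Sigma)\ge\delta/2$. Define a map $G$ by

$$p'=p+\epsilon\big[f(y)-\chi(p')U'(y)\big],\qquad y'=y+p'+\epsilon\chi'(p')U(y).\tag{C1}$$

This amounts to adding $\epsilon\chi(p')U(y)$ to the generating function of $F$, so $G$ preserves area. For small $\epsilon$, the first equation defines a circle diffeomorphism $p\mapsto p'$ at fixed $y$. The second defines one, $y\mapsto y'$, at fixed $p'$. Thus $G$ is invertible. Its set $S_1^+$ consists of the walls, and $S_1^-$ has slope $1+O(\epsilon)$.

Put $a(y,p)=(1-\chi(p))f'(y)+\chi(p)\kappa$. Differentiating (C1) gives

$$\sigma'=\frac{\sigma+\epsilon a}{(1+\epsilon\chi'U')^2+(1+\epsilon\chi''U)(\sigma+\epsilon a)},\tag{C2}$$

with all coefficients evaluated at $(y,p')$.

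For every $p$, the averages $a_N(y,p)=N^{-1}\sum_{j<N}a(y+jp,p)$ converge uniformly in $y$ to a positive function. Each $p$ therefore has a neighbourhood on which some $a_N$ has a positive lower bound. Splitting longer sums into blocks gives a positive lower bound there for all large $N$. By compactness, there are $N$ and $a_0>0$, independent of $\epsilon$, with $a_N\ge a_0$ everywhere.

The continuous function
$$g(y,p)=\sum_{j=0}^{N-1}\Big(1-\frac{j+1}N\Big)a(y+jp,p)$$
satisfies

$$a(y,p)+g(y+p,p)-g(y,p)=a_N(y,p)\ge a_0.\tag{C3}$$

Take the cone field $-\epsilon g(y,p)\le\sigma\le2$. For small $\epsilon$, the right side of (C2) is increasing on this interval. It sends the upper edge to $2/3+O(\epsilon)$. Since $(y',p')=(y+p,p)+O(\epsilon)$, Eq. (C3) shows that it sends the lower edge to
$$\epsilon\big[a(y,p)-g(y,p)\big]+o(\epsilon)\ \ge\ -\epsilon g(y',p')+\tfrac12\epsilon a_0.$$
The cones are uniformly strictly invariant, and Lemma 4 shows that $G$ is ergodic.

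An orbit of $F$ that never comes within $\delta$ of $\Sigma$ is also an orbit of $G$. Those that in addition stay in the well form a null set. This is the precise assertion of Theorem 1(a).

It follows that almost every frozen particle has $\operatorname{dist}(p_0,\Sigma)\le\delta+\epsilon^{1/4}$. Hence
$$\limsup_{\epsilon\to0}\Phi(\epsilon)\le\nu\{\operatorname{dist}(p_0,\Sigma)\le2\delta\},$$
and the right side tends to $0$ with $\delta$. ∎
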